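\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\etal}{\emph{et al.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\crn}{cr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\title{\MakeUppercase{Compatible Connectivity-Augmentation:}\\
\MakeUppercase{A Tight Bound for Every Plane Graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $k\ge2$ isomorphic planar straight-line drawings of a graph with $n$ vertices and $r\ge2$ components. We want to connect the graph, using few new vertices and edges, so that the drawings extend to isomorphic drawings of the result. Aloupis, Barba, Carmi, Dujmovi\'c, Frati and Morin proved that $O(nr^{1-1/k})$ new edges suffice and, for each $r\le n/4$, constructed a graph that needs this many. We determine the worst case for \emph{every} plane graph and every $k\ge 2$, up to absolute constants. It is $\Theta\bigl(\sum_f w_fr_f^{1-1/k}\bigr)$, where the sum is over the faces $f$ with $r_f\ge2$ boundary components, and $w_f-1$ is the least number of vertices of $f$ missed by the closed neighbourhood of a single vertex. For every forest of maximum degree $\Delta$, this is $\Theta((n-\Delta)r^{1-1/k})$. In particular, the bound $\Theta(nr^{1-1/k})$ holds throughout the range $2\le r\le n$, and the bound for labelled point sets is $\Theta(n^{2-1/k})$.
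\end{abstract}

\section{Introduction}

A single planar straight-line drawing with $r$ components can be made connected by adding $r-1$ segments. Suppose instead that we have several drawings of one graph and must connect all of them in the same way. Two components that are close together in one drawing may be far apart in another, so many new vertices and edges may be needed. This problem arises when morphing drawings and when triangulating them compatibly.

Aloupis \etal~\cite{aloupis} studied the problem in terms of the number, $n$, of vertices, the number, $r$, of components, and the number, $k$, of drawings. They proved an upper bound of $O(nr^{1-1/k})$ and matched it, for $r\le n/4$, using a union of $r$ paths. This leaves two questions. First, is the bound tight for all $r$? The obstacles in their construction are edges of the graph, so it says nothing about point sets, where $r=n$. Second, which graphs are hard to connect, and how hard are they? We answer both questions.

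\subsection{Formal Problem Statement and Main Result}

Graphs are simple and labelled, and a \emph{drawing} is a planar straight-line drawing. Two embeddings of a graph in the plane are \emph{isomorphic} if an orientation-preserving homeomorphism of the plane maps one to the other and respects the labels. Equivalently, they have the same rotation at each vertex, the same outer face, and the same nesting of components. For drawings, this agrees with the definition by morphs used in \cite{aloupis}; see \cite{alamdari}. A \emph{plane graph} is a graph together with an isomorphism class of embeddings, and its drawings are required to belong to this class. By F\'ary's theorem \cite{fary}, every plane graph has a drawing.

Let $G_1,\ldots,G_k$ be drawings of a plane graph $\G$. A \emph{compatible augmentation} is a connected supergraph of $\G$ together with isomorphic drawings $H_1,\ldots,H_k$ of it, such that $H_i\supseteq G_i$ for each $i$. Its \emph{cost} is the number of new edges. Let $A_k(\G)$ be the maximum, over all choices of $G_1,\ldots,G_k$, of the minimum cost of a compatible augmentation.

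For a face $f$ of $\G$, let $V_f$ be the set of vertices on its boundary and let $r_f$ be the number of components of its boundary. Let $\F$ be the set of faces with $r_f\ge2$. Write $N[v]$ for the set consisting of $v$ and its neighbours in $\G$, and define
\[
  w_f=1+\min_{v\in V(\G)}|V_f\setminus N[v]| \enspace .
\]
The vertex $v$ need not lie on $f$.

\medskip
\noindent\textbf{Main Result:} {\itshape For every disconnected plane graph $\G$ and every $k\ge2$,
\[
  A_k(\G)=\Theta\Bigl(\sum_{f\in\F}w_f\,r_f^{1-1/k}\Bigr) \enspace .
\]
The implied constants depend on neither $\G$ nor $k$.}
\medskip

If every vertex is on the outer face $f$, then $\F=\{f\}$ and $w_f$ is $n$ minus the maximum degree. This gives the following special case.

\begin{corollary}\label{cor:forest}
Let $\G$ be a plane forest, or any plane graph with all its vertices on the outer face. If $\G$ has $n$ vertices, $r\ge2$ components and maximum degree $\Delta$, then $A_k(\G)=\Theta((n-\Delta)r^{1-1/k})$.
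\end{corollary}

Applying this to a path together with $r-1$ isolated vertices, we remove the restriction $r\le n/4$ from the main result of \cite{aloupis}.

\begin{corollary}\label{cor:range}
For all $k\ge2$ and all $2\le r\le n$, the maximum of $A_k(\G)$ over plane graphs with $n$ vertices and $r$ components is $\Theta(nr^{1-1/k})$. For $n$ isolated vertices, $A_k(\G)=\Theta(n^{2-1/k})$.
\end{corollary}

The minimum number of new \emph{vertices} is the minimum cost minus $r-1$ (see Lemma~\ref{lem:prune}). Since $(n-\Delta)r^{1-1/k}\ge r\sqrt{n-\Delta}$, the bounds in both corollaries also hold for the number of new vertices, once $n-\Delta$ (respectively, $n$) exceeds an absolute constant. All our bounds concern the worst drawings of a graph. We do not address the problem of approximating the optimum for given drawings.

\subsection{Related Work}

The closest earlier work is that of Aloupis \etal, whose upper bound we use as a subroutine.

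\begin{theorem}[Aloupis \etal~\cite{aloupis}]\label{thm:old}
There is an absolute constant $C$ such that $A_k(\G)\le Cnr^{1-1/k}$ for every $k\ge2$ and every plane graph $\G$ with $n$ vertices and $r\ge2$ components.
\end{theorem}

They represent components by points of $\R^k$ under the $\ell_\infty$ norm, with one coordinate for each drawing. Their lower bound places these points far apart. We use the same idea in Section~\ref{sec:oneface}.

If two drawings must be extended to isomorphic triangulations, then the worst-case size is quadratic, both for polygons \cite{aronov} and for polygons with holes \cite{babikov}. Pach, Shahrokhi and Szegedy \cite{pss} proved a quadratic lower bound even for point sets. Lubiw and Mondal \cite{lubiw} showed that minimizing the number of new vertices is NP-hard for polygons with holes. Compatible paths and matchings of labelled point sets, without new vertices, are studied in \cite{arseneva,aichholzer}.

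Pach and Wenger \cite{pw} used crossing numbers to prove lower bounds on the number of bends needed to draw a given graph on fixed points in convex position. Gordon \cite{gordon} showed, using recursive separators, that at most $2^{O(n)}(1+\beta/n)^n$ labelled planar graphs can be drawn with $\beta$ bends on any $n$ fixed points. For graphs with no edges, his theorem and the union bound in Section~\ref{sec:many} already give $\Omega(n^{2-1/k})$, although we do not know of this consequence having been stated. To handle arbitrary components, we prove a topological analogue of his count (Lemma~\ref{lem:count}), also by recursive separators. The step from a tree to a path in Section~\ref{sec:many} appears in his paper as well.

\subsection{Outline}

In Section~\ref{sec:upper} we prove the upper bound. We decompose a face $f$ along rays from the vertex $v$ that defines $w_f$. The neighbours of $v$ contribute nothing to this decomposition. This lets us hide the one boundary component that may be large behind a polygon of size $O(w_f)$, and then apply Theorem~\ref{thm:old}.

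The lower bound has two parts. In Section~\ref{sec:many} we shrink the components and arrange them around circles. A counting argument shows that this can force a cost of $\Omega(r_f^{2-1/k})$ in every face $f\in\F$, which is enough when $w_f=O(r_f)$. In Section~\ref{sec:large} we deal with larger faces. We pinch pairs of boundary vertices together, which turns a face into a long sequence of rooms with narrow doors, and we put the remaining components in different rooms in different drawings. The difficulty is to find enough pairs that can all be pinched at once, whatever the rest of the graph looks like.

\section{Upper bounds}\label{sec:upper}

\subsection{Preliminaries}

When discussing topology, we add a point at infinity to the outer face and work on the sphere. The components of the complement of a face $f$ are the \emph{islands} of $f$. Each island contains exactly one boundary component of $f$. Different boundary components of $f$ belong to different components of $\G$, so $w_f\ge r_f$.

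Each boundary component is traversed by a closed walk that keeps $f$ on its left. The occurrences of vertices on this walk are its \emph{corners}; an isolated vertex has one corner. We identify a corner with the corresponding angular sector of $f$.

In a compatible augmentation, each new edge lies in the same face of $\G$ in all $k$ drawings. If it ends at a vertex of $\G$, it does so in the same corner in all $k$ drawings. We write $m_f$ for the number of new edges in $f$. These edges connect all the islands of $f$ and all the new vertices in $f$. In particular, $m_f\ge r_f-1$.

\begin{lemma}\label{lem:prune}
Let $G_1,\ldots,G_k$ be drawings of a plane graph $\G$ with $r$ components. Suppose that they extend to drawings of a connected supergraph that agree on the rotation at every vertex. Then deleting some new edges gives a compatible augmentation with exactly $r-1$ more new edges than new vertices.
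\end{lemma}

\begin{proof}
While some new edge lies on a cycle, delete it. Afterwards, contracting the components of $\G$ leaves a tree, which gives the count. The remaining new edges are bridges, so they split no face of $\G$. Hence the resulting drawings have the same outer face, as well as the same rotations.
\end{proof}

\subsection{Spanning trees of faces}

\begin{lemma}\label{lem:tree}
Let $G$ be a drawing of $\G$, let $f\in\F$, and choose one corner on each boundary component of $f$. There is a planar straight-line tree with $O(w_f)$ edges whose leaves are the vertices of these corners, that reaches each leaf through its chosen corner, and that otherwise lies in $f$.
\end{lemma}

\begin{proof}
Let $v$ attain the minimum in the definition of $w_f$. Let $F$ be the intersection of $f$ with an open square that contains $G$. Then $F$ is open and connected, and $v\notin F$. For $p\in F$, let $\tau(p)$ be the first point of $\partial F$ reached by moving from $p$ directly away from $v$.

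A \emph{wall} is a non-empty set $\tau^{-1}(x)$, where $x$ is a vertex of $\partial F$. It is an open segment with both ends on $\partial F$, and is contained in the segment $vx$. Thus $x\notin N[v]$. Allowing for the four vertices of the square, there are at most $w_f+3$ walls.

A \emph{cell} is a non-empty preimage, under $\tau$, of the relative interior of an edge $e$ of $\partial F$. Such an edge is not collinear with $v$, since a ray along its line would reach an endpoint first. It follows that cells are open. The walls and cells partition $F$.

Given finitely many points in the cell of $e$, take a closed segment in the relative interior of $e$ that contains their images under $\tau$, and scale it very slightly towards $v$. We call the result a \emph{bar} for these points. The bar lies in the cell, and each of the points reaches it, within the cell, by moving directly away from $v$.

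A wall splits a small disc around any of its points into two open half-discs. Each half-disc is connected and covered by disjoint open cells, so it lies in a single cell. Hence a single cell runs along each side of a wall. Since $F$ is connected, so is the multigraph that has the cells as nodes and the walls as edges.

From one point of each wall, draw a short segment into the cell on each side. From each chosen corner, draw a short segment into $F$ that avoids all walls. Call these $O(w_f)$ segments \emph{stubs}. Apart from its starting point, each stub lies in one cell, and every cell contains a stub.

We now build a graph, one cell at a time. Begin with a bar for the far ends of the stubs in the cell. Then, for each of these stubs in turn, follow the stub and continue directly away from $v$, stopping at the first point of the cell that is already in the graph. Add this path to the graph. Each stub contributes $O(1)$ edges and creates no crossing.

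The union over all cells is a connected planar straight-line graph with $O(w_f)$ edges. It meets $\partial F$ only at the chosen corners, where it has degree one. Take a minimal subtree containing these corners.
\end{proof}

\subsection{Compatible drawings}

\begin{theorem}\label{thm:upper}
For every plane graph $\G$ and every $k\ge2$, $A_k(\G)=O\bigl(\sum_{f\in\F}w_fr_f^{1-1/k}\bigr)$.
\end{theorem}

\begin{proof}
Let $G_1,\ldots,G_k$ be drawings of $\G$. Fix $f\in\F$ and write $\rho=r_f$. A closed neighbourhood meets at most one boundary component of $f$. We can therefore number these components $B_1,\ldots,B_\rho$ so that $B_2,\ldots,B_\rho$ have fewer than $w_f$ vertices in total. Choose a corner on each $B_j$, and let $a$ be the vertex of the corner on $B_1$.

Let $T_i$ be the tree given by Lemma~\ref{lem:tree} for these corners in $G_i$. By subdividing an edge if necessary, assume that the neighbour $y$ of $a$ in $T_i$ lies in $f$. The geometric graph
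\[
  K_i=(T_i-a)\cup B_2\cup\cdots\cup B_\rho
\]
is connected, has $O(w_f)$ edges, and is disjoint from $B_1$. Consider the face of $K_i$ that contains $B_1$. Following its boundary at a sufficiently small distance gives a simple polygon $Z_i$, with $O(w_f)$ edges, that separates $B_1$ from $K_i$. This polygon avoids the boundary of $f$ and meets the segment $ay$, so it lies in $f$. Let $z$ be the point of $Z_i\cap ay$ closest to $a$. Subdivide the polygons so that each has $z$ as a vertex and all have the same number, $O(w_f)$, of vertices. Label these vertices counterclockwise from $z$.

We claim that the drawings $G_i'=Z_i\cup B_2\cup\cdots\cup B_\rho$ are isomorphic. Only the position of $Z_i$ needs checking, and every cycle of $K_i$ lies in some $B_j$. If $f$ is bounded and its outer boundary is one of $B_2,\ldots,B_\rho$, then $Z_i$ lies in $f$ and encloses none of $B_2,\ldots,B_\rho$. Otherwise, $Z_i$ encloses all of them. Which case occurs does not depend on $i$.

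By Theorem~\ref{thm:old}, $G_1',\ldots,G_k'$ have a compatible augmentation of cost $O(w_f\rho^{1-1/k})$. Keep only the new vertices and edges in the face of $G_i'$ that is incident to all of $Z_i,B_2,\ldots,B_\rho$. This face is the part of $f$ that $Z_i$ separates from $B_1$. Add what we kept to $G_i$, together with $Z_i$ and the edge $az$, which lies on the other side of $Z_i$. This connects $B_1,\ldots,B_\rho$ within $f$, without crossings and with rotations that do not depend on $i$.

Do this for every $f\in\F$ and apply Lemma~\ref{lem:prune}.
\end{proof}

\section{Lower bounds from many components}\label{sec:many}

For an ordering $\sigma$ of $\{1,\ldots,s\}$, let $P_\sigma$ be the path that visits $1,\ldots,s$ in the order $\sigma$. We write $\crn$ for the crossing number. The following lemma is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
There is a constant $c_0\ge1$ such that, for every $s\ge1$, every real $b\ge1$ and every ordering $\sigma$ of $\{1,\ldots,s\}$, at most $(c_0b)^s$ orderings $\pi$ satisfy $\crn(P_\sigma\cup P_\pi)\le bs$.
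\end{lemma}

\begin{theorem}\label{thm:many}
For every plane graph $\G$ and every $k\ge2$, $A_k(\G)=\Omega\bigl(\sum_{f\in\F}r_f^{2-1/k}\bigr)$.
\end{theorem}

\begin{proof}
For each $f\in\F$, choose $s=r_f-1$ bounded islands, number them $1,\ldots,s$, and let $b=(s/e)^{1-1/k}/c_0$. We first choose orderings $\pi_1,\ldots,\pi_k$ of these islands. If $b<1$, any orderings will do. If $b\ge1$, then
\[
  s!\,(c_0b)^{sk}=s!\,(s/e)^{s(k-1)}<(s!)^k \enspace .
\]
By Lemma~\ref{lem:count} and a union bound over $\sigma$, we can then choose the orderings so that
\begin{equation}\label{eq:orders}
  \max_{1\le i\le k}\crn(P_\sigma\cup P_{\pi_i})>bs
  \quad\text{for every ordering $\sigma$.}
\end{equation}

To construct $G_i$, draw each component of $\G$ separately and assemble them, processing the faces of $\F$ from the innermost outwards. When we reach $f$, its chosen islands have already been assembled. Take a small closed disc, bounded by a circle $\gamma_i$, in the appropriate face of the remaining component incident to $f$. Shrink, rotate and translate each chosen island so that one vertex of its convex hull lies on $\gamma_i$ and the rest of it lies strictly inside $\gamma_i$. Do this so that the islands are disjoint and touch $\gamma_i$ in the order $\pi_i$.

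Consider any compatible augmentation of $G_1,\ldots,G_k$ and any $f\in\F$. We claim that $6m_f\ge bs$. Since $m_f\ge s$, we may assume that $b\ge1$.

In each drawing, collapse each island of $f$ to a point. The result is again a sphere, on which the new edges in $f$ form a connected multigraph. Fix a spanning tree $T$ of this multigraph and one corner of $T$ at each of the points $1,\ldots,s$. Because the augmentation is compatible, $T$ has the same rotations on all $k$ spheres. A walk around $T$ therefore meets these corners in an order $\sigma$ that does not depend on $i$.

On the $i$th sphere, $\gamma_i$ becomes a simple closed curve through $1,\ldots,s$, and we draw $P_{\pi_i}$ along it. A segment meets a circle at most twice, so this curve meets $T$ in at most $2m_f+s$ points. Draw $P_\sigma$ along the boundary of a thin neighbourhood of $T$, entering the fixed corners to visit $1,\ldots,s$. Each point of $\gamma_i\cap T$ accounts for at most two crossings. Hence, for every $i$,
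\[
  \crn(P_\sigma\cup P_{\pi_i})\le4m_f+2s\le6m_f \enspace .
\]
The claim follows from \eqref{eq:orders}. Since $s\ge r_f/2$, we have $m_f=\Omega(r_f^{2-1/k})$. Summing over $\F$ proves the theorem.
\end{proof}

\section{Lower bounds from large faces}\label{sec:large}

In this section we add auxiliary edges, called \emph{rungs}, to $\G$. We draw the resulting graph so that the rungs are very short, and then erase them. Each rung leaves behind a narrow door.

\subsection{Drawing short edges}

Two vertices are \emph{far} if $\G$ has no path of length at most two between them. A matching on the vertices of $\G$ is \emph{admissible} if each of its pairs is far and the set of all matched vertices is independent in $\G$. The next proof uses the vertex-splitting step familiar from proofs of F\'ary's theorem.

\begin{lemma}\label{lem:short}
Let $\G^+$ be a plane graph obtained from $\G$ by adding an admissible matching $M$. Then $\G^+$ has a drawing in which no line meets three edges of $M$.
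\end{lemma}

\begin{proof}
By admissibility, contracting $M$ creates no loops or parallel edges. Take a drawing of the contracted plane graph with no three vertices collinear. Surround its vertices by discs so small that no line meets three of them.

Undo the contractions one at a time. Suppose that $x$ was obtained by contracting $uv$. The edges at $x$ form two intervals of its rotation, one belonging to $u$ and one to $v$. If an interval is empty, insert a short pendant edge in the appropriate corner. Otherwise, the two wedges spanned by the intervals have total angle less than $2\pi$. One of them, say that of $u$, has angle less than $\pi$. Leave $v$ at $x$ and move $u$ a short distance along the bisector of this wedge. The edges at $u$ stay in this convex wedge, so they avoid the old edges at $v$. If the distance is small enough, we obtain a drawing with the correct embedding, in which $uv$ lies in the disc around $x$.

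In the end, the edges of $M$ lie in distinct discs.
\end{proof}

\subsection{Ladders and rings}\label{sec:ladders}

For each face $f\in\F$ and each vertex of $V_f$, fix one corner of $f$ at that vertex. Rungs in $f$ will always end in these corners. The fixed corners give a cyclic order to the vertices of each boundary component.

Disjoint pairs $x_1y_1,\ldots,x_ty_t$ form a \emph{ladder} if $x_1,\ldots,x_t,y_t,\ldots,y_1$ occur in this cyclic order on one boundary component. They form a \emph{ring} if $x_1,\ldots,x_t$ occur in this cyclic order on one boundary component and $y_t,\ldots,y_1$ occur in this cyclic order on another. A subset of a ladder is a ladder, and a subset of a ring is a ring. Every pair in a ring is far. The next lemma finds far pairs for a ladder, and explains why closed neighbourhoods appear in the lower bound.

\begin{lemma}\label{lem:ladder}
Let $X$ be a set of vertices on one boundary component of $f$. If $|X\setminus N[v]|\ge u$ for every vertex $v$ of $\G$, then there is a ladder of at least $u/20-4$ far pairs of vertices of $X$.
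\end{lemma}

\begin{proof}
We use two consequences of planarity.
\begin{enumerate}
\item[(i)] Two distinct vertices have at most two common neighbours in $X$. Otherwise, a new vertex in $f$ would complete a planar $K_{3,3}$.
\item[(ii)] If distinct vertices $a,b,c,d\in X$ occur in this cyclic order, then every path from $a$ to $c$ shares a vertex with every path from $b$ to $d$. Otherwise, a wheel with rim $abcd$ drawn in $f$ would complete a planar subdivision of $K_5$.
\end{enumerate}
Let $q=\lfloor u/10\rfloor$. It suffices to find a ladder of at least $(q-6)/2$ far pairs, so assume that $q>6$.

Suppose first that some vertex $h$ has at least $q$ neighbours in $X$. Let $Y$ be a set of $q$ of them and let $Y'$ be a set of $q$ vertices of $X\setminus N[h]$. Fix $y\in Y'$, and let $a$ and $a'$ be the vertices of $Y$ that precede and follow $y$ in the cyclic order. Suppose that $x\in Y\setminus\{a,a'\}$ is joined to $y$ by a path of length at most two. By (ii), this path meets the path $aha'$, and it can only do so at its middle vertex. That vertex is not $h$, since $y\notin N[h]$. Thus $x$ is a common neighbour of $h$ and $a$, or of $h$ and $a'$. By (i), there are at most four such $x$. Hence $y$ is far from at least $q-6$ vertices of $Y$, and $Y\cup Y'$ contains at least $q(q-6)$ far pairs.

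Identify $Y\cup Y'$, in cyclic order, with the vertices of a regular $2q$-gon. The segments between these vertices have $2q$ directions, and parallel segments form a ladder. Some direction contains at least $(q-6)/2$ far pairs.

Now suppose that there is no such $h$, so that $|N[v]\cap X|\le q$ for every $v$. Take vertices $y_1,\ldots,y_{10q}$ of $X$ in cyclic order. The pairs $y_jy_{10q+1-j}$ with $2q<j\le3q$ form a ladder of size $q$. If they are all far, we are done. Otherwise, one of these pairs is joined by a path $P$ with at most three vertices. Each of the two open arcs of the cyclic order determined by this pair contains at least $4q$ vertices of $X$. At least $q$ vertices in each arc are neither on $P$ nor adjacent to $P$. By (ii), any two such vertices in different arcs are far. Matching them in nested order gives a ladder of $q$ far pairs.
\end{proof}

A \emph{system} in $f$ is one of the following:
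\begin{enumerate}
\item[(a)] a ladder of far pairs; or
\item[(b)] a union of at most $\max\{1,\lfloor r_f/3\rfloor\}$ rings, no two of which use the same boundary component.
\end{enumerate}
Every subset of a system is a system. An island is \emph{free} if it contains no vertex of the system. At least $r_f/3$ islands are free, unless $r_f=2$ and the system is a ring.

We now describe how to embed a system of $t\ge1$ pairs as rungs. Let $\hat f$ be the union of $f$ and its free islands. This is a sphere with holes, so it is enough to describe disjoint arcs on any sphere with the same holes and the same cyclic orders of marked points. The rungs cut $\hat f$ into \emph{rooms}. Two rooms are adjacent if they share a rung.

A ladder cuts $\hat f$ into a row of $t+1$ rooms. For a union of non-empty rings, of sizes $t_1,t_2,\ldots$, the $j$th ring and its two holes cut the sphere into a cycle of $t_j$ regions. Call two of these regions, at distance $\lfloor t_j/2\rfloor$ on the cycle, its entrance and its exit. Nest the rings so that each ring has all earlier rings in its entrance and all later rings in its exit. Going from the entrance of the first ring to the exit of the last then requires crossing at least $\sum_j\lfloor t_j/2\rfloor$ rungs.

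In both cases, there is a base room from which some other room has distance
\begin{equation}\label{eq:depth}
  D\ge(t-r_f)/2
\end{equation}
in the adjacency graph of the rooms, where we allow $D=0$. The \emph{height} of a room is its distance from the base room. All of the heights $0,\ldots,D$ occur.

Finally, $\hat f$ is a connected surface in which the free islands have disjoint disc neighbourhoods. We can therefore deform the rungs, by a homeomorphism of $\hat f$ that is the identity near its boundary, so that \emph{each free island lies in any room we prescribe}, and no rung passes through infinity. This does not change which rooms meet a given corner of a non-free island.

\subsection{Choosing rungs in all faces}

\begin{lemma}\label{lem:choose}
There are pairwise vertex-disjoint systems $M_f$, one in each $f\in\F$, whose union is admissible and which satisfy
\[
  \sum_{f\in\F}|M_f|\,r_f^{1-1/k}\ \ge\ \frac1{30}\sum_{f\in\F}\Bigl(\frac{w_f}{40}-5\Bigr)r_f^{1-1/k} \enspace .
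\]
\end{lemma}

\begin{proof}
The vertex-face incidence graph of $\G$ is simple, planar and bipartite. Each of its subgraphs has a node of degree at most three, so it can be oriented with all out-degrees at most three. Let $U_f\subseteq V_f$ be the set of vertices directed towards $f$. Then $|V_f\setminus U_f|\le3$, and each vertex belongs to at most three of the sets $U_f$.

We first find, in each $f\in\F$, a system of at least $w_f/40-5$ \emph{candidate} pairs of vertices of $U_f$. Write $\rho=r_f$. Number the boundary components $B_1,\ldots,B_\rho$ so that the numbers $n_j=|U_f\cap V(B_j)|$ are non-increasing, and let
\[
  u=\min_v|(U_f\cap V(B_1))\setminus N[v]|
  \qquad\text{and}\qquad
  u'=n_2+\cdots+n_\rho \enspace .
\]
Then $u+u'\ge w_f-4$. If $u\ge u'$, Lemma~\ref{lem:ladder} gives a ladder of at least $(w_f-4)/40-4$ far pairs. Otherwise, let $p=\max\{1,\lfloor\rho/3\rfloor\}$. For each $j\le p$, take a ring of $n_{2j}$ pairs between $U_f\cap V(B_{2j-1})$ and $U_f\cap V(B_{2j})$. We have $\rho\le4p+1$, and $n_{2j}\ge n_\ell$ whenever $4j-2\le\ell\le\min\{4j+1,\rho\}$. So these rings contain at least $u'/4\ge(w_f-4)/8$ pairs. In either case there are enough candidates.

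Give each candidate in $f$ the weight $r_f^{1-1/k}$. A candidate shares a vertex with at most four others, so the candidates can be partitioned into five matchings. Let $M$ be the heaviest. By Section~\ref{sec:ladders}, all candidates can be embedded together, so $\G+M$ is planar. Contract $M$ and properly colour the resulting graph with six colours. Keep the heaviest set of pairs of $M$ whose contracted vertices have the same colour. No edge of $\G$ joins two different kept pairs, and each pair is far, so they form an admissible matching. It has at least $1/30$ of the total weight. Let $M_f$ consist of the kept candidates of $f$.
\end{proof}

\subsection{The cost of one face}\label{sec:oneface}

\begin{lemma}\label{lem:face}
Let $M_f$ be a system of $t$ pairs in $f$, and let $\rho=r_f$. There are $k$ embedded systems of rungs in $f$, each matching the same set of vertices as $M_f$, with the following property. Suppose that each $G_i$ extends to a drawing with the $i$th system of rungs, in which no line meets three rungs. Then every compatible augmentation of $G_1,\ldots,G_k$ has
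\[
  m_f\ge\frac{t\rho^{1-1/k}}{96}-2\rho^{2-1/k} \enspace .
\]
\end{lemma}

\begin{proof}
We may assume that $t\ge3$, since otherwise the bound is negative. Note that the rungs are not part of $G_i$, so new edges may cross them.

\emph{Case 1: $\rho=2$ and $M_f$ is a ring.} Write $M_f=\{x_jy_j:j\in\mathbb Z_t\}$ and $d=\lfloor t/2\rfloor$. Use this ring for $i=1$, and the ring $\{x_jy_{j+d}:j\in\mathbb Z_t\}$ for $i\ge2$. In each drawing, let room $j$ be the room between the rungs at $x_j$ and $x_{j+1}$.

An augmentation contains a path of $L\le m_f$ new edges in $f$ that joins the two islands and has only new vertices in its interior. Suppose that it starts in a corner between $x_a$ and $x_{a+1}$ and ends in a corner between $y_b$ and $y_{b+1}$, endpoints included. The first corner meets room $a$ in every drawing. The last corner meets room $b$ in $G_1$ and room $b-d$ in $G_2$. Each corner contains at most one rung, and each edge meets at most two. So both $b$ and $b-d$ are within cyclic distance $2L+2$ of $a$. It follows that $d\le4L+4$. Thus $m_f\ge t/8-2$, which implies the stated bound.

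\emph{Case 2: all other systems.} There are $s\ge\rho/3$ free islands; number them $1,\ldots,s$. Embed $M_f$ as in Section~\ref{sec:ladders}, take $D$ as in \eqref{eq:depth}, and let
\[
  q=\lceil s^{1/k}\rceil
  \qquad\text{and}\qquad
  \delta=\lfloor D/q\rfloor \enspace .
\]
We will force $m_f\ge s\lfloor\delta/8\rfloor$. For this we may assume that $\delta\ge8$.

All distances in $\R^k$ are measured in the $\ell_\infty$ norm. The grid $\{0,\delta,\ldots,q\delta\}^k$ has $(q+1)^k-(q+1)\ge q^k\ge s$ points off the diagonal $\{(x,\ldots,x):x\in\R\}$. Choose distinct such points $p_1,\ldots,p_s$. They are at distance at least $\delta$ from each other, and at least $\delta/2$ from the diagonal. In the $i$th embedding, put free island $j$ in a room whose height is the $i$th coordinate of $p_j$.

In each drawing, give every point of a room the height of that room. Give every interior point of a rung the average height of the rooms on its two sides. A segment in $f$ meets at most two rungs, each in a connected set, so the height varies by at most $2$ along it. For a new edge $e$ in $f$, let $h(e)\in\R^k$ list the heights of its midpoints in the $k$ drawings. Then:
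\begin{enumerate}
\item If $e$ and $e'$ share a new vertex, then $h(e)$ is within distance $4$ of $h(e')$.
\item If $e$ ends on free island $j$, then $h(e)$ is within distance $2$ of $p_j$.
\item If $e$ ends on a non-free island, then $h(e)$ is within distance $3$ of the diagonal. Indeed, $e$ ends in the same corner in all drawings, and this corner meets the same room, or the same two adjacent rooms, in all drawings.
\end{enumerate}

For each $j$, take a path $e_1,\ldots,e_L$ of new edges in $f$ from free island $j$ to another island, with only new vertices in its interior. The point $h(e_\ell)$ is within distance $4\ell-2$ of $p_j$, while $h(e_L)$ is at distance at least $\delta/2-3$ from $p_j$. Hence $L\ge\delta/8-1/4$, and so $L\ge\lfloor\delta/8\rfloor$. The first $\lfloor\delta/8\rfloor$ edges of the path are mapped by $h$ into the open ball of radius $\delta/2$ around $p_j$. These $s$ balls are disjoint, so no edge is counted twice. Using $q\le2s^{1/k}$, $s\ge\rho/3$ and \eqref{eq:depth}, we obtain
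\[
  m_f\ge s\Bigl\lfloor\frac{\delta}{8}\Bigr\rfloor
     =s\Bigl\lfloor\frac{D}{8q}\Bigr\rfloor
     \ge\frac{Ds^{1-1/k}}{16}-s
     \ge\frac{(t-\rho)\rho^{1-1/k}}{96}-\rho \enspace ,
\]
which implies the stated bound.
\end{proof}

\subsection{The matching lower bound}

Together with Theorem~\ref{thm:upper}, the following theorem proves the Main Result.

\begin{theorem}\label{thm:lower}
For every plane graph $\G$ and every $k\ge2$, $A_k(\G)=\Omega\bigl(\sum_{f\in\F}w_fr_f^{1-1/k}\bigr)$.
\end{theorem}

\begin{proof}
Let $\Phi=\sum_{f\in\F}w_fr_f^{1-1/k}$ and $\Psi=\sum_{f\in\F}r_f^{2-1/k}$. Take the systems $M_f$ given by Lemma~\ref{lem:choose}. For each $i$, form a plane graph $\G_i^+$ by adding to every face $f\in\F$ the $i$th system of rungs from Lemma~\ref{lem:face}. These rungs join far pairs and match the same vertices as $\bigcup_fM_f$, so they form an admissible matching. Draw $\G_i^+$ using Lemma~\ref{lem:short}, and erase the rungs to obtain a drawing $G_i$ of $\G$.

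By Lemmas~\ref{lem:face} and~\ref{lem:choose}, every compatible augmentation of $G_1,\ldots,G_k$ has cost at least
\[
  \frac1{96}\sum_{f\in\F}|M_f|\,r_f^{1-1/k}-2\Psi\ \ge\ \frac{\Phi}{96\cdot30\cdot40}-3\Psi \enspace .
\]
Thus $\Phi=O(A_k(\G)+\Psi)$. By Theorem~\ref{thm:many}, $\Psi=O(A_k(\G))$, and therefore $\Phi=O(A_k(\G))$.
\end{proof}

\appendix
\section{Counting Paths with Few Crossings}\label{app:count}

We use the following theorem of Pach, Shahrokhi and Szegedy \cite{pss}. If a graph $\Gamma$ has $p\ge2$ vertices, with degrees $d_1,\ldots,d_p$, then its vertices can be split into two parts, each of size at least $p/3$, that are joined by at most $1.58\bigl(16\crn(\Gamma)+\sum_id_i^2\bigr)^{1/2}$ edges. When the maximum degree is at most four, this is at most $7\sqrt{\crn(\Gamma)+p}$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
If $s<3b$, there are at most $(3b)^s$ orderings altogether, so assume that $s\ge3b$. For $j\ge0$, let $x_j=3b(3/2)^j$. For an integer $d$, let $\lambda(d)$ be the least $j\ge0$ with $|d|<x_j$. Let $c=6\sum_{j\ge0}(j+1)(2/3)^{j/2}$, which is finite. Call a sequence $z_1,\ldots,z_s$ of elements of $\{1,\ldots,s\}$ \emph{local} if
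\[
  \sum_{\ell=1}^{s-1}\lambda(z_{\ell+1}-z_\ell)\le cs \enspace .
\]
A sequence is determined by its first term and its differences, and
\[
  \sum_{d\in\mathbb Z}2^{-\lambda(d)}\le\sum_{j\ge0}3x_j2^{-j}=36b \enspace .
\]
Each local sequence satisfies $\prod_\ell2^{-\lambda(z_{\ell+1}-z_\ell)}\ge2^{-cs}$. The number of local sequences is therefore at most $s\,2^{cs}(36b)^{s-1}\le(c'b)^s$, for an absolute constant $c'$.

Now let $\pi$ be an ordering for which $\Gamma=P_\sigma\cup P_\pi$ has crossing number at most $bs$. Starting with $V(\Gamma)$, repeatedly split every set $U$ of size at least $3b$ by applying the theorem above to $\Gamma[U]$. The final sets, which we call \emph{blocks}, have sizes in $[b,3b)$.

Each part has at most $2/3$ of the size of its parent. Hence the split sets with sizes in $[x_j,x_{j+1})$ are pairwise disjoint. There are at most $s/x_j$ of them, and the crossing numbers of the graphs they induce sum to at most $bs$. By the Cauchy--Schwarz inequality, the number of edges cut when these sets are split is at most
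\[
  7\sqrt{(s/x_j)(bs+s)}\le6s\,(2/3)^{j/2} \enspace .
\]

Consider any bijection $\phi\colon V(\Gamma)\to\{1,\ldots,s\}$ that maps every set in this recursion to an interval. An edge $xy$ inside a block has $\lambda(\phi(x)-\phi(y))=0$. An edge $xy$ that is cut in a set with size in $[x_j,x_{j+1})$ has $\lambda(\phi(x)-\phi(y))\le j+1$. By the choice of $c$, the sequences $\phi\circ\sigma$ and $\phi\circ\pi$ are both local. Since the order within each block is arbitrary, the number of such bijections is at least
\[
  \prod_{\text{blocks }B}|B|!\ \ge\ \prod_{\text{blocks }B}(|B|/e)^{|B|}\ \ge\ (b/e)^s \enspace .
\]

Since $\sigma$ is fixed, the pair $(\phi\circ\sigma,\phi\circ\pi)$ determines first $\phi$ and then $\pi$. If $N$ is the number of orderings $\pi$ under consideration, it follows that $N(b/e)^s\le(c'b)^{2s}$. The lemma holds with $c_0=\max\{3,e(c')^2\}$.
\end{proof}

\end{document}
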